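\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}

\theoremstyle{definition}
\newtheorem{convention}[theorem]{}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Mat}{\operatorname{Mat}}
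\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title[RST beyond nodes]{The Riemann singularity theorem beyond nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casalaina-Martin and Kass showed that the theta divisor of an integral curve has multiplicity $2^c\,h^0(X,I)$ at a sheaf $I$ whose non-free locus consists of $c$ nodes. We study what replaces the factor $2^c$ at an arbitrary planar singularity. We prove a sharp lower bound in terms of Fitting ideals, and we determine all sheaves on reduced curves with planar singularities for which the nodal formula remains true. We compute the factor exactly for several infinite families, and for every sheaf on a singularity with $\delta\le 3$. The answers involve Pell numbers, vanishing sums of roots of unity and subset sums. In particular, the factor can jump in an equisingular family.
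\end{abstract}

\maketitle

\section*{Introduction}

The subject of this article is the multiplicity of the theta divisor of a singular curve at a sheaf that is not a line bundle. Our aim is to carry the explicit formula known for nodes over to arbitrary planar singularities.

For a non-singular curve $X$ of genus $g$, Riemann's theorem says that the theta divisor $\Theta$ has multiplicity $h^0(X,L)$ at a line bundle $L$ of degree $g-1$. When $X$ is singular, $\Theta$ lives on the compactified Jacobian $\bar J$, whose points are rank $1$, torsion-free sheaves. Casalaina-Martin and Kass \cite[Theorem A]{CMK} proved that
\[
\mult_I\Theta=h^0(X,I)\cdot\mult_I\bar J=2^c\cdot h^0(X,I)
\]
if $X$ is integral with planar singularities and the non-free locus of $I$ consists of $c$ nodes. They asked whether the first equality holds for all $I$, and Lowengrub \cite{Low} showed that it does in characteristic $0$. His result does not evaluate $\mult_I\bar J$, so it does not yet give the multiplicity of $\Theta$. We are mainly concerned with this missing factor.

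The factor is a product $\prod_p e(I_p)$, where $e(M)$ is the multiplicity of the miniversal deformation space of a module $M$. Let $\ell_j(I)$ be the colength of the $j$-th Fitting ideal of $I$. In the nodal case $\ell_1(I)=c$ and $\ell_j(I)=0$ for $j\ge2$. For a subcurve $Y$, let $I^Y\subset I$ be the subsheaf of sections supported on $Y$. Our first result holds in every characteristic and allows $X$ to be reducible.

\begin{theoremalpha}\label{thmA}
Let $X$ be a reduced curve with planar singularities. Let $I$ be a rank $1$, torsion-free sheaf of degree $g-1$ with $h^0(X,I)>0$, at which $\Theta$ is a divisor. Then
\[
\frac{\mult_I\Theta}{h^0(X,I)}\ \ge\ \prod_p e(I_p)\ \ge\ \prod_{j\ge1}\Bigl(1+\frac1j\Bigr)^{\ell_j(I)}\ \ge\ 2^{\ell_1(I)} .
\]
\begin{enumerate}
\item The first inequality is an equality if and only if
\begin{equation}\label{star}
h^0(I^Y)+h^1(I/I^Y)\le h^0(I)\quad\text{for every subcurve }Y. \tag{$*$}
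\end{equation}
This condition always holds when $X$ is integral, and it implies that $\ord_I\Theta=h^0(X,I)$.
\item The formula $\mult_I\Theta=2^{\ell_1(I)}h^0(X,I)$ holds if and only if \eqref{star} holds and every stalk of $I$ is mild.
\end{enumerate}
\end{theoremalpha}

Mildness is an explicit condition on the first Fitting ideal and on a few Taylor coefficients of the equation of $X$ (Definition \ref{defmild}). Every stalk at a node is mild, so Theorem \ref{thmA} contains the theorem of \cite{CMK} and gives the exact range of its formula. The middle inequality is attained at every planar singularity by the structure sheaf of the blow-up (Example \ref{exblow}).

Our second result gives exact values. Define integers $P_n(c)$ by
\[
\sum_{c\ge0}P_n(c)\,z^c=\frac{1}{2-(1+z)^n}.
\]
The numbers $P_2(c)=1,2,5,12,29,\dots$ are the Pell numbers.

\begin{theoremalpha}\label{thmB}
Let $f\in k[[x,y]]$ be the equation of a singularity of $X$ of multiplicity $n$, and let $M$ be a rank $1$, torsion-free module over $k[[x,y]]/(f)$.
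\begin{enumerate}
\item If $M\cong(x,y)^b/(f)$ with $1\le b\le n$, then $e(M)=\prod_{j=0}^{b-1}(n-j)^{j+1}$.
\end{enumerate}
Suppose now that $\operatorname{char}k=0$ and $f\in(y,x^c)$ with $c\ge1$. Suppose also that $M$ is isomorphic to $(y,x^c)/(f)$ or has this ideal as its first Fitting ideal.
\begin{enumerate}\setcounter{enumi}{1}
\item We have $e(M)\le P_n(c)$.
\item If $f$ is a unit times $\prod_{i=1}^N(x-x_i(y))$, where the $x_i$ are Puiseux series of order at least $1/2$, then
\[
e(M)=\sum_{\substack{S\subset\{1,\dots,N\}\\ |S|=c}}\min\Bigl(1,\ \ord_y\sum_{i\in S}x_i(y)\Bigr).
\]
\item If $c\ge2$ and $f$ is a unit times $\prod_{i=1}^n(y-y_i(x))$, where the $y_i$ are Puiseux series of order at least $2c-2$, then
\[
e(M)=P_n(c)-\frac1c\sum_{\eta}\max\Bigl(0,\ 2c-1-\ord_x\sum_{\zeta^c=1}\zeta\,\eta_\zeta(x)\Bigr).
\]
Here $\eta$ runs over the $n^c$ ways of choosing, for each $c$-th root of unity $\zeta$, a root $y=\eta_\zeta(x)$ of $f(\zeta x,y)$.
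\end{enumerate}
\end{theoremalpha}

By (4), the bound in (2) is sharp. If the curve $y=0$ is transverse to $X$, then (3) gives $e(M)=\binom nc$. Part (3) also covers every module whose first Fitting ideal has colength at most $2$, on any planar singularity (Remark \ref{remtwo}). Writing $c(M)$ for this colength, we obtain the following.

\begin{corollaryalpha}\label{corC}
Let $X$ be an integral curve with planar singularities in characteristic $0$. Then $\mult_I\Theta=h^0(X,I)\prod_pe(I_p)$ at every point of $\Theta$, and the factors take the following values.
\begin{enumerate}
\item At a singularity with $\delta\le3$, the factor of every non-free module $M$ is given by this table.
\[
\begin{array}{c|ccccc}
 & A_1,A_2 & A_3,A_4 & A_5,A_6 & D_4,D_5 & E_6\\ \hline
c(M)=1 & 2&2&2&3&3\\
c(M)=2 & &4&5&4&5\\
c(M)=3 & & &8&12&12
\end{array}
\]
\item At $y^2=x^N$, the non-free modules are the ideals $M=(y,x^c)$ with $1\le c\le N/2$. We have $2^c\le e(M)\le P_2(c)$. The lower bound is attained exactly when $c=1$ or $N\le 2c+1$, and the upper bound is attained when $N\ge4c-2$. If $N=4c-4$, then
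\[
e(M)=P_2(c)-\frac{2^c-z_c}{c},
\]
where $z_c$ is the number of sets of $c$-th roots of unity with sum zero, the empty set included.
\item At $\prod_{i=1}^n(x^2-b_i^2y)=0$, with the $b_i^2$ distinct and non-zero, the ideal $M=(y,x^c)$ with $1\le c\le 2n$ has
\[
e(M)=\frac12\Bigl(\binom{2n}{c}+z\Bigr),
\]
where $z$ is the number of $c$-element subsets of $\{\pm b_1,\dots,\pm b_n\}$ with sum zero.
\end{enumerate}
\end{corollaryalpha}

One would most like a formula for $e(M)$ in terms of the equisingularity type of the curve and the numbers $\ell_j$, as there is for nodes. Part (3) shows that no such formula exists (Example \ref{exjump}). Part (2) shows that the answer is arithmetic even for double points, which have no moduli.

The proofs use two descriptions of the deformations of $M$. The first deforms a presentation matrix while keeping its determinant fixed. The Fitting ideals then control the orders of the equations, which gives the lower bound. The second realizes $M$ as an ideal and works on the Hilbert scheme. For Theorem \ref{thmB}(2) and (4) we degenerate the curve to $y^n=0$, locate the tangent cone there with test arcs, and count the intersection points that are absorbed by the origin in the limit.

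The case of a line bundle on an integral curve goes back to Kempf \cite{Kempf}. Beauville \cite{Beau} and Caporaso \cite{Cap} studied theta divisors of reducible nodal curves, and the local structure of their compactified Jacobians is described in \cite{CMKV}. Our use of locally trivial deformations in \S\ref{sectheta} follows \cite{CMK}, and the use of matroid intersection for spaces spanned by matrices of rank $1$ is due to Lov\'asz \cite{Lov}. The role of the first Fitting ideal in the deformation theory of $M$ was observed by Fantechi, G\"ottsche and van Straten \cite{FGvS}. Our leading forms are analogous to those studied by Panyushev, Premet and Yakimova \cite{PPY} on the nilpotent cone. Hausel and Hitchin \cite{HH} use torus weights to compute multiplicities of components of Hitchin fibers, and Lemma \ref{lemline} uses weights in a similar way. The components of the Hilbert scheme of $y^n=0$ were classified by Luan \cite{Luan}.

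We do not evaluate $e(M)$ for every module. For double points, our formulas leave open the range $2c+2\le N\le 4c-5$. We also do not know whether $e(M)\le P_n(c(M))$ holds without the hypothesis of Theorem \ref{thmB}(2). A different upper bound, valid for all sheaves on an integral curve, is proved in Proposition \ref{propupper}.

\section{Conventions}

\begin{convention}
The ground field $k$ is algebraically closed. A \textbf{curve} is a connected, reduced, projective $k$-scheme of pure dimension $1$, and all of its singularities are assumed to be planar. A \textbf{subcurve} is a union of irreducible components. A rank $1$, torsion-free sheaf has degree $g-1$ when its Euler characteristic is $0$.
\end{convention}

\begin{convention}
We put $R=k[[x,y]]$ and $\fm=(x,y)$. The completed local ring of a curve at a point is written $\OO=R/(f)$, its normalization is $\widetilde\OO$, and $\delta=\dim\widetilde\OO/\OO$. The letter $M$ denotes a finitely generated, torsion-free $\OO$-module of rank $1$ on every branch, such as the completed stalk $I_p$ of a rank $1$, torsion-free sheaf.
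\end{convention}

\begin{convention}
We write $\Def(I)$ and $\Def(M)$ for the spectra of the miniversal deformation rings, with the curve held fixed. The Hilbert--Samuel multiplicity of $\Def(M)$ is $e(M)$. The multiplicity and order of $\Theta$ at $I$ are computed on $\Def(I)$. If $X$ is integral, or more generally if $I$ is simple, then $\Def(I)$ is the completion at $I$ of the moduli space of \cite{AK}. In general it is a smooth chart of the moduli stack.
\end{convention}

\section{Compactified Jacobians of Planar Curves}

This section gives the two descriptions of $\Def(M)$. The material of \S\ref{ssprelim} and \S\ref{sshilb} is essentially standard.

\subsection{Preliminaries}\label{ssprelim}
On a curve there is no obstruction to gluing local deformations, so the restriction map
\begin{equation}\label{eqlocal}
\Def(I)\longrightarrow\prod_p\Def(I_p)
\end{equation}
is formally smooth \cite{FGvS}. The factors where $I$ is free are reduced points. Hence $\Def(I)$ has multiplicity $\prod_pe(I_p)$.

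A module $M$ has depth $1$, so it has a minimal resolution
\[
0\longrightarrow R^\mu\stackrel{A}{\longrightarrow}R^\mu\longrightarrow M\longrightarrow0 .
\]
Since $M$ has rank $1$, we may assume that $\det A=f$. The \textbf{Fitting ideal} $F_j=F_j(M)\subset R$ is generated by the minors of $A$ of size $\mu-j$, and $F_j=R$ for $j\ge\mu$. For $j\ge1$ it contains $f$ and has finite colength $\ell_j(M)$. We put $c(M)=\ell_1(M)$ and $\ell_j(I)=\sum_p\ell_j(I_p)$.

\begin{lemma}\label{lemend}
We have $c(M)=\dim\End(M)/\OO$. In particular $c(M)\le\delta$, with equality if and only if $M\cong\widetilde\OO$.
\end{lemma}

\begin{proof}
Regard $M$ as a fractional ideal and put $M^{-1}=(\OO:M)$. A row vector $w$ satisfies $wA\equiv0$ modulo $f$ exactly when it is a combination of the rows of $\adj A$. These rows therefore generate $\Hom(M,\OO)$, and $MM^{-1}=F_1\OO$. As $\OO$ is Gorenstein, $M$ is reflexive, so
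\[
(\OO:F_1\OO)=\bigl((\OO:M^{-1}):M\bigr)=\End(M).
\]
Gorenstein duality now gives $\dim\End(M)/\OO=\dim\OO/F_1\OO$. Finally, $\End(M)\subset\widetilde\OO$, with equality exactly when $M$ is an $\widetilde\OO$-module.
\end{proof}

\subsection{The Hilbert scheme}\label{sshilb}
Let $\fa\subset R$ be an ideal of colength $d$ and let $0\ne f\in\fa$. The completion of $\Hilb^d(\mathbb A^2)$ at $\fa$ is smooth of dimension $2d$. The ideals containing $f$ form a subscheme $H(\fa,f)$ defined by $d$ equations. The Hilbert scheme of $d$ points of any effective divisor on a smooth surface has pure dimension $d$ (\cite{AIK}; see also \cite[Theorem 1.1]{Luan}). Thus $H(\fa,f)$ is a complete intersection of dimension $d$ when $f$ is a polynomial or the local equation of a curve. Every $M$ is isomorphic to some $\fa/(f)$.

\begin{lemma}\label{lemhilb}
If $M\cong\fa/(f)$, then $H(\fa,f)\to\Def(M)$ is formally smooth, so $e(M)=\mult H(\fa,f)$. Moreover, $\Def(M)$ is a complete intersection of dimension $c(M)$ and embedding dimension $2c(M)$.
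\end{lemma}

\begin{proof}
Given a lifting of $M$ across a small extension, the obstruction to lifting its inclusion in $\OO$ lies in $\Ext^1_\OO(M,\OO)=0$. Any lift is injective with flat cokernel. This proves smoothness. The map on tangent spaces is the last map in
\[
0\to\End(M)\to M^{-1}\to\Hom_\OO(M,\OO/M)\to\Ext^1_\OO(M,M)\to0 .
\]
Put $c=c(M)$. Since $\dim M^{-1}/\OO=d$, the relative dimension is $d-c$ by Lemma \ref{lemend}. So $\Def(M)$ is a complete intersection of dimension $c$.

The tangent space of $H(\fa,f)$ is the kernel of the map $\Hom_R(\fa,R/\fa)\to R/\fa$ sending $\phi$ to $\phi(f)$. By the theorems of Hilbert--Burch and Schaps \cite[\S8]{Har}, $\fa$ is generated by the maximal minors of an $(r+1)\times r$ matrix $A'$, and its deformations are obtained by perturbing $A'$. Write $f=\det(A'|w)$ for a column $w$. The matrix $(A'|w)$ presents $M$, and $\phi(f)$ is the derivative of its determinant along the perturbation of $A'$ that gives $\phi$. The image of $\phi\mapsto\phi(f)$ is therefore generated by the cofactors of the entries of $A'$. The remaining cofactors generate $\fa$, so the image is $F_1/\fa$. Hence $H(\fa,f)$ has embedding dimension $2d-(d-c)$, and $\Def(M)$ has embedding dimension $2c$.
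\end{proof}

\subsection{Local equations}
Let $\Mat$ be the module of $\mu\times\mu$ matrices over $R$, and expand
\[
\det(A+B)=f+D_1(B)+\dots+D_\mu(B).
\]
Here $D_j$ is homogeneous of degree $j$ in the entries of $B$, with coefficients in $F_j$. The linear term $D_1(B)=\tr(\adj(A)B)$ maps $\Mat$ onto $F_1$. Since $D_1(UA+AU')=(\tr U+\tr U')f$, its kernel contains
\[
\Gamma=\{UA+AU' : \tr U+\tr U'=0\}.
\]
Choose $k$-subspaces $T$, $W$ and $N_2,\dots,N_\mu$ with
\[
\ker D_1=\Gamma\oplus T,\qquad \Mat=\ker D_1\oplus W,\qquad F_j=F_{j-1}\oplus N_j .
\]
Let $\pi_j$ be the projection of $R=F_1\oplus N_2\oplus\dots\oplus N_\mu$ to $N_j$.

\begin{proposition}\label{propeq}
The space $T$ has dimension $2c(M)$. In the completion of $T$ at $0$, the scheme $\Def(M)$ is defined by the components of power series
\[
\Phi_j(t)=\pi_jD_j(t)+(\text{terms of degree}>j),\qquad 2\le j\le\mu,
\]
with values in $N_j$. These $c(M)$ components form a regular sequence.
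\end{proposition}

\begin{proof}
Let $(S,\fm_S)$ be a local Artin $k$-algebra. The deformations of $M$ over $S$ as an $R$-module are the cokernels of the matrices $A+B$ with $B\in\Mat\otimes\fm_S$. We claim that the cokernel is killed by $f$ if and only if $\Delta=\det(A+B)$ is a unit times $f$. One direction is Cramer's rule. For the other, the cokernel is cyclic at each minimal prime of $f$, so its annihilator there is generated by $\Delta$. The ring $(R\otimes S)/(\Delta)$ is a flat deformation of $\OO$ and has no embedded primes. Hence $\Delta$ divides $f$, and the quotient is $1$ modulo $\fm_S$.

Consider the functor
\[
E(S)=\{B\in(T\oplus W)\otimes\fm_S:\det(A+B)=f\}
\]
and its map to the deformation functor of $M$. The first-order deformation given by $B\in\ker D_1$ is trivial exactly when $B$ has the form $UA+AU'$, that is, when $B\in\Gamma$. So the map is bijective on tangent spaces, and $\dim T=2c(M)$ by Lemma \ref{lemhilb}.

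The map is also smooth. Let $S'\to S$ be a small extension with kernel $\mathfrak n$, let $B\in E(S)$, and suppose that the cokernel of $A+B$ has been lifted to $S'$. Present the lifting by $A+B'$, where $B'$ lifts $B$. After multiplying a column by a unit congruent to $1$ modulo $\mathfrak n$, we have $\det(A+B')=f$. The $\Gamma$-component of $B'$ is $UA+AU'$ with $U,U'\in\Mat\otimes\mathfrak n$ and $\tr U+\tr U'=0$. Passing to $(1-U)(A+B')(1-U')$ removes this component and keeps the determinant.

It remains to represent $E$. Write $B=t+w$ with $t\in T\otimes\fm_S$ and $w\in W\otimes\fm_S$. The $F_1$-component of the equation $\sum_iD_i(B)=0$ is $D_1(w)$ plus terms of order at least $2$. As $D_1\colon W\to F_1$ is bijective, successive approximation gives a unique solution $w(t)$, which is a power series of order at least $2$ with coefficients in $W$. Since $\pi_j$ kills $F_{j-1}$, the other components are
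\[
\Phi_j(t)=\pi_j\sum_{i\ge j}D_i\bigl(t+w(t)\bigr).
\]
They form a regular sequence because $\dim\Def(M)=c(M)$.
\end{proof}

For $f\in(y,x^c)$, we write $e_c(f)$ for the multiplicity of $H((y,x^c),f)$.

\begin{lemma}\label{lemnormal}
Suppose that $F_1(M)=(y,u)$, where $u=x^c$ and $c\ge1$. After row and column operations, and possibly a transposition, we have
\begin{equation}\label{eqnormal}
A=\begin{pmatrix}y&u\\-\gamma u&\alpha y+\beta u\end{pmatrix},\qquad f=\alpha y^2+\beta yu+\gamma u^2,
\end{equation}
with $\alpha,\beta,\gamma\in R$. Moreover $e(M)=e_c(f)$.
\end{lemma}

\begin{proof}
Since $y\in F_1\subset\fm^{\mu-1}$ and $F_1\ne R$, we have $\mu=2$. Write $A=yA_1+uA_2$. The entries of $A$ generate $(y,u)$, so $A_1(0)$ and $A_2(0)$ span a pencil. If the pencil contains an invertible matrix, we may assume that it is spanned by the identity and a non-scalar matrix, and the latter has a cyclic vector. Otherwise it consists of all matrices with a given kernel, or of all matrices with a given image. In each case we can make a row or a column of $A$ generate $(y,u)$. This leads to \eqref{eqnormal}.

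The rows of \eqref{eqnormal} are the relations between the generators $u$ and $-y$ of $(y,u)/(f)$. Transposing $A$ does not change the equations of Proposition \ref{propeq}, so Lemma \ref{lemhilb} gives $e(M)=e_c(f)$.
\end{proof}

In this situation $f=Q(y,x^c)$ for a binary quadratic form $Q$ over $R$, which is well defined modulo $(y,x^c)$. Write $Q\equiv Q_0+xQ_1+\dots+x^{c-1}Q_{c-1}$, where the $Q_i$ are forms over $k$.

\begin{definition}\label{defmild}
A module $M$ is \textbf{mild} if it is free, or if in suitable coordinates $F_1(M)=(y,x^c)$, the form $Q_0$ is non-zero, and, when $c\ge2$, no double root of $Q_0$ in $\mathbb P^1$ is a root of $Q_1$.
\end{definition}

Examples are the maximal ideal of any double point, the normalization of $y^2=x^{2c+1}$, and the module $R/(f')\oplus R/(f'')$ when $f=f'f''$ and $f'$ defines a smooth branch.

\section{The Theta Divisor}\label{sectheta}

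\subsection{Preliminaries}
Let $I$ have degree $g-1$, and put $r=h^0(I)=h^1(I)>0$. The cohomology of the miniversal family over $\Def(I)$ is computed by an $r\times r$ matrix with entries in the maximal ideal. Its determinant $\theta$ is a local equation for $\Theta$, and we say that $\Theta$ is a divisor at $I$ when $\theta$ is a non-zero divisor. The linear part of the matrix at a tangent vector $\xi\in\Ext^1(I,I)$ is the cup product with $\xi$. Thus $\ord\theta\ge r$, and the part of $\theta$ of degree $r$ is represented by the polynomial
\[
\theta_r(\xi)=\det\bigl(\xi\colon H^0(I)\to H^1(I)\bigr).
\]

\subsection{The leading term}
We show that \eqref{star} decides how $\theta_r$ behaves on the tangent cone.

\begin{proposition}\label{propgood}
If \eqref{star} holds, then $\theta_r$ is a non-zero divisor in the associated graded ring of $\Def(I)$.
\end{proposition}

\begin{proof}
We first find $\xi\in H^1(\OO_X)$ with $\theta_r(\xi)\ne0$. Let $\Sigma$ consist of $2r$ general smooth points on each component of $X$. An element of $H^0(I)$, or of $\Hom(I,\omega_X)=H^1(I)^\vee$, that vanishes at $r$ of the points on a component vanishes generically on that component. Evaluation on these two spaces defines two matroids on $\Sigma$, with rank functions $\rho_1$ and $\rho_2$.

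Given $S\subset\Sigma$, let $Y$ be the union of the components that contain fewer than $r$ points of $S$. A section vanishing on $S$ lies in $H^0(I^Y)$, and a homomorphism vanishing on $\Sigma\setminus S$ kills $I^Y$. Therefore
\[
\rho_1(S)+\rho_2(\Sigma\setminus S)\ge\bigl(r-h^0(I^Y)\bigr)+\bigl(r-h^1(I/I^Y)\bigr)\ge r .
\]
By Edmonds' matroid intersection theorem \cite{Edm}, this inequality for all $S$ implies that the matroids have a common independent set $q_1,\dots,q_r$. Let $\xi\in H^1(\OO_X)=H^0(\omega_X)^\vee$ be the sum of the evaluations at the $q_i$, in some local trivializations. Cup product with $\xi$ corresponds to the pairing $(\sigma,\tau)\mapsto\sum_i\sigma(q_i)\tau(q_i)$, which is non-degenerate.

By \eqref{eqlocal}, the ring of $\Def(I)$ is a power series ring $\mathcal B[[w_1,\dots,w_m]]$ over the ring $\mathcal B$ of $\prod\Def(I_p)$. Its associated graded ring is $(\operatorname{gr}\mathcal B)[w_1,\dots,w_m]$. The deformation $\xi$ is locally trivial, so it is tangent to the fiber of \eqref{eqlocal}. Hence some monomial of degree $r$ in the $w_i$ occurs in $\theta_r$ with a non-zero scalar coefficient. By McCoy's theorem, a zero divisor in a polynomial ring is killed by a non-zero element of the coefficient ring. So $\theta_r$ is a non-zero divisor.
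\end{proof}

For the converse we need many deformations that preserve $I^Y$.

\begin{lemma}\label{lemflag}
Let $f=f'f''$, and let $M'\subset M$ be the submodule killed by $f'$. There is a closed subscheme of $\Def(M)$ of dimension $c(M)$ over which $M'$ extends to a submodule with flat quotient.
\end{lemma}

\begin{proof}
We may assume that neither factor is a unit. The modules $M'$ and $M''=M/M'$ are torsion-free of rank $1$ over $R/(f')$ and $R/(f'')$. Let $A'$ and $A''$ be their presentation matrices. Then $M$ is presented by a block triangular matrix with diagonal blocks $A'$ and $A''$, and the remaining block represents a class in $\Ext^1_R(M'',M')$. This group is the cokernel of the transpose of $A''$ acting on a sum of copies of $M'$. Its dimension is therefore $\dim M'/f''M'=\dim R/(f',f'')$, which we call $\iota$.

There is an exact sequence
\[
0\to\End(M)\to\End(M')\oplus\End(M'')\stackrel{\partial}{\to}\Ext^1_R(M'',M').
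\]
Write $c,c',c''$ for the invariants of $M,M',M''$. The ring $\OO$ has codimension $\iota$ in $R/(f')\oplus R/(f'')$, so Lemma \ref{lemend} shows that $\partial$ has rank $\iota+c'+c''-c$. Choose a space $U$ of off-diagonal blocks mapping isomorphically to $\operatorname{coker}\partial$. It has dimension $c-c'-c''$.

Deform $A'$ and $A''$ miniversally, and vary the off-diagonal block by elements of $U$. This gives a deformation of $M$ over $\Def(M')\times\Def(M'')\times\widehat U$, a base of dimension $c$. It suffices to show that the classifying map to $\Def(M)$ is injective on tangent spaces. A trivialization of a first-order member of the family respects the submodule supported on $f'=0$. So the deformations of $M'$ and $M''$ are trivial, and the tangent vector lies in $U$. The trivialization then induces first-order automorphisms of $M'$ and $M''$, which show that the vector is in the image of $\partial$. Hence it is zero.
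\end{proof}

\begin{proposition}\label{propbad}
If \eqref{star} fails, then $\theta$ has order at least $r+1$ on some reduced irreducible component of $\Def(I)$.
\end{proposition}

\begin{proof}
Let $Y$ violate \eqref{star}. Apply Lemma \ref{lemflag} at each point, with $f'$ the equation of $Y$, and let $D$ be the preimage under \eqref{eqlocal} of the product of the resulting subschemes. Then $\dim D=\dim\Def(I)$, so $D$ contains a reduced component of $\Def(I)$.

The subsheaf $I^Y$ extends along every tangent vector $\xi$ of $D$. Indeed, the local extensions consist of the sections supported on $Y$, so they glue. Thus $\xi$ maps $H^0(I^Y)$ into the image of $H^1(I^Y)$ in $H^1(I)$. That image has dimension $r-h^1(I/I^Y)<h^0(I^Y)$. Hence $\theta_r$ vanishes on the tangent space of $D$, and $\theta|_D$ has order at least $r+1$.
\end{proof}

\begin{example}
Let $X$ be the union of two elliptic curves $Y$ and $Y'$ meeting at a node $p$. Let $I$ be the line bundle with restrictions $\OO_Y(p)$ and $\OO_{Y'}$. Then $h^0(I)=h^0(I^Y)=h^1(I/I^Y)=1$, so \eqref{star} fails. Here $\Theta$ is a union of two fibers in $Y\times Y'$, and they cross at $I$.
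\end{example}

\section{Multiplicity Theory}

\subsection{Preliminaries}
We use the following standard facts \cite[\S14]{Mat}, \cite[\S12.4 and Appendix A]{Ful}.

\begin{enumerate}
\item[(M1)] Let $g_1,\dots,g_\ell$ be a regular sequence of power series with $\ord g_i\ge d_i\ge1$. The scheme they define has multiplicity at least $\prod d_i$. Equality holds if and only if the parts of degree $d_i$ of the $g_i$ form a regular sequence.
\item[(M2)] Let $V$ be a complete local Cohen--Macaulay scheme whose reduced components $Z$ occur with multiplicities $m_Z$, and let $\theta$ be a non-zero divisor in the maximal ideal. The divisor of $\theta$ has multiplicity at least $\sum_Zm_Z\cdot\ord(\theta|_Z)\cdot\mult Z$, while $\mult V=\sum_Z m_Z\mult Z$.
\item[(M3)] Let $V$ be a Cohen--Macaulay subscheme of dimension $d$ of a formal affine space. If a linear subspace $L$ of codimension $d$ meets the tangent cone only at $0$, then $\mult V$ is the length of $V\cap L$.
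\end{enumerate}

\subsection{Powers of the maximal ideal}

\begin{proposition}\label{proppower}
Let $f$ have order $n$ and let $1\le b\le n$. Then $H(\fm^b,f)$ has multiplicity $\prod_{j=0}^{b-1}(n-j)^{j+1}$.
\end{proposition}

\begin{proof}
The ideal $\fm^b$ has colength $d=b(b+1)/2$. It is generated by the maximal minors of a $(b+1)\times b$ matrix $A'$ of linear forms. Every first-order deformation comes from a perturbation of $A'$, and perturbations with entries in $\fm$ do not move the ideal to first order. So if we add to $A'$ a matrix $t$ of $2d$ indeterminates, the entries of $t$ are coordinates on $\Hilb^d(\mathbb A^2)$ at $\fm^b$.

Give $x$, $y$ and the entries of $t$ degree $1$. The quotient of $k[t][x,y]$ by the minors of $A'+t$ is a graded free $k[t]$-module, with the monomials in $x,y$ of degree less than $b$ as a basis. The equations of $H(\fm^b,f)$ are the coordinates of $f$ in this basis. The coordinate at a monomial of degree $j$ has order at least $n-j$. Its part of degree $n-j$ is the corresponding coordinate of the leading form $f_n$ of $f$. These parts define $H(\fm^b,f_n)$, which has dimension $d$, so they form a regular sequence. Now apply (M1).
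\end{proof}

\subsection{Curvilinear ideals and test arcs}
For the rest of this section $\operatorname{char}k=0$. The deformations of $(y,x^c)$ in the plane are the ideals $(y-a(x),h(x))$, where
\[
a(x)=a_0+a_1x+\dots+a_{c-1}x^{c-1},\qquad h(x)=x^c+h_1x^{c-1}+\dots+h_c .
\]
The scheme $V(f)=H((y,x^c),f)$ is defined by the condition that $h(x)$ divides $f(x,a(x))$.

Let $v$ be the valuation on the field of Puiseux series in a variable $s$, with $v(s)=1$. An \textbf{arc} is a non-zero point $(a,h)$ whose coordinates are Puiseux series of positive valuation. We write $\nu$ for the least of these valuations, and call the coefficient of $s^\nu$ in $(a,h)$ the \textbf{leading vector}. The leading vectors of the arcs on $V(f)$ are exactly the non-zero points of its tangent cone.

\begin{proposition}\label{proplow}
If $f$ satisfies the hypothesis of Theorem \ref{thmB}(3), then $e_c(f)$ is given by the formula stated there.
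\end{proposition}

\begin{proof}
Choose $\tau\in k^*$ different from the coefficient of $y$ in every sum of $c$ of the series $x_i(y)$, repetitions allowed. We claim that the subspace
\[
L=\{a_1=\dots=a_{c-1}=h_1+\tau a_0=0\}
\]
meets the tangent cone only at $0$.

Consider an arc on $V(f)$, and let $\xi_1,\dots,\xi_c$ be the roots of $h$. Each $\xi_j$ is the value of one of the series $x_{i(j)}$ at $a(\xi_j)$, so $v(\xi_j)\ge\frac12\min_lv(a_l)$. It follows that $v(h_j)\ge\min_lv(a_l)$ for $j\ge2$. If the leading vector is in $L$, we must therefore have $v(a_0)=v(h_1)=\nu$ and $v(a_l)>\nu$ for $l\ge1$. Then $a(\xi_j)=a_0(1+\epsilon_j)$ with $v(\epsilon_j)>\nu/2$. Fix a root of $a_0$, and use the binomial series to choose the roots of the $a(\xi_j)$. Since the $x_i$ have order at least $1/2$, we get $v(\xi_j-x_{i(j)}(a_0))>\nu$. As $h_1=-\sum\xi_j$, this gives
\[
v\Bigl(\tau a_0-\sum_jx_{i(j)}(a_0)\Bigr)>\nu=v(a_0),
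\]
contrary to the choice of $\tau$. This proves the claim.

By (M3), $e_c(f)$ is the length of $V(f)\cap L$. Set $a_1=\dots=a_{c-1}=0$ and write $y$ for $a_0$. We obtain the $k[[y]]$-algebra that parametrizes monic factors of degree $c$ of $\prod(x-x_i(y))$. It is a base change of the extension
\[
k[X_1,\dots,X_N]^{S_N}\subset k[X_1,\dots,X_N]^{S_c\times S_{N-c}} .
\]
Hence it is free, and the norm of $h_1+\tau y$ is $\prod_{|S|=c}\bigl(\tau y-\sum_{i\in S}x_i(y)\bigr)$. The required length is the order of this norm.
\end{proof}

We next treat the multiple line. For $0\le j\le c$, consider the $c$-dimensional subspace
\[
\Lambda_j=\{a_0=\dots=a_{j-1}=0,\ h_{j+1}=\dots=h_c=0\}.
\]

\begin{lemma}\label{lemarc}
Let $(a,h)$ be an arc whose leading vector lies in none of the $\Lambda_j$. Let $l$ be the least index with $v(a_l)=\nu$, and let $\rho$ be the least valuation of a root of $h$. Then $0<\rho<\infty$, and $h$ has a root $\xi$ with $v(a(\xi))\le(c+l)\rho$.
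\end{lemma}

\begin{proof}
The index $l$ exists because the leading vector is not in $\Lambda_c$. Because it is not in $\Lambda_l$, we have $v(h_j)=\nu$ for some $j>l$. In particular $0<\rho<\infty$. We have $v(h_i)\ge i\rho$ for all $i$, with equality for some $i$. Therefore
\[
(l+1)\rho\le\nu\le c\rho .
\]

Let $\bar h\in k[x]$ be the reduction of $s^{-c\rho}h(s^\rho x)$. It is different from $x^c$. Its coefficients $\bar h_1,\dots,\bar h_l$ vanish, since $v(h_i)\ge\nu>i\rho$ for $i\le l$. So the first $l$ power sums of its roots vanish. In characteristic $0$, the Vandermonde determinant then shows that $\bar h$ has more than $l$ distinct non-zero roots.

Let $\lambda=\min_i(v(a_i)+i\rho)$. Then $\lambda\le\nu+l\rho$, and the minimum is not attained for $i>l$. The reduction of $s^{-\lambda}a(s^\rho x)$ is thus a non-zero polynomial of degree at most $l$. It cannot vanish at all the roots of $\bar h$. So some root $\xi$ of $h$ has $v(a(\xi))=\lambda\le(c+l)\rho$.
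\end{proof}

\begin{lemma}\label{lemline}
The tangent cone of $V(y^n)$ is supported on $\bigcup\Lambda_j$, and $e_c(y^n)=P_n(c)$.
\end{lemma}

\begin{proof}
On $V(y^n)$ the polynomial $a$ vanishes at every root of $h$. Lemma \ref{lemarc} then gives the first assertion. Let $\sum n_j[\Lambda_j]$ be the cycle of the tangent cone.

Fix an integer $q\ge c$. Give $h_i$ weight $i$ and $a_l$ weight $q-l$. The equations of $V(y^n)$ are then homogeneous of weights $nq-l$ for $0\le l<c$. The tangent cone has the same weighted Hilbert series as this complete intersection. Comparing the leading terms of the poles at $1$, we find
\[
\frac{\prod_{l=0}^{c-1}(nq-l)}{c!\,\prod_{l=0}^{c-1}(q-l)}=\sum_{j=0}^c\frac{n_j}{j!\,\prod_{l=j}^{c-1}(q-l)},
\qquad\text{that is,}\qquad
\binom{nq}{c}=\sum_{j=0}^cn_j\binom qj .
\]
This holds for all $q\ge c$, so it determines the $n_j$. From the identity $(1+z)^{nq}=\sum_j\binom qj((1+z)^n-1)^j$ we see that $n_j$ is the coefficient of $z^c$ in $((1+z)^n-1)^j$. Summing over $j$ gives $P_n(c)$.
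\end{proof}

\begin{proposition}\label{prophigh}
Let $f\in(y,x^c)$ be a local equation of order $n$. Then $e_c(f)\le P_n(c)$. If $f$ satisfies the hypothesis of Theorem \ref{thmB}(4), then $e_c(f)$ is given by the formula stated there.
\end{proposition}

\begin{proof}
We degenerate $f$ to $y^n$ and count the intersection points that tend to the origin.

\smallskip\noindent\textbf{Step 1} (Degeneration):
Adding a multiple of $y$ to $x$ does not change $(y,x^c)$. So we may assume that $f$ is a Weierstrass polynomial of degree $n$ in $y$. No change of coordinates is needed in the situation of Theorem \ref{thmB}(4). Put $f_s=s^nf(x,y/s)$, so that $f_0=y^n$.

Choose a general $c\times c$ matrix $G$. The subspace $L=\{a=Gh\}$ meets each $\Lambda_j$, and the tangent cone of $V(f)$, only at $0$. The scheme $C=V(f_s)\cap L$ is defined by $c$ equations in $k[[s,h_1,\dots,h_c]]$. Its fiber over $s=0$ has length $P_n(c)$ by Lemma \ref{lemline} and (M3). So $C$ is finite and flat of that degree over $k[[s]]$.

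At the origin of the generic fiber, rescaling $a$ identifies $C$ with the intersection of $V(f)$ and $\{sa=Gh\}$ over $k((s))$. This subspace meets the tangent cone only at $0$, because that is an open condition on $s$ which holds at $s=1$. The origin therefore has length $e_c(f)$. Thus $P_n(c)-e_c(f)$ is the number of non-zero points of the geometric generic fiber, counted with multiplicity. This proves the inequality. Since $C$ is local and finite over $k[[s]]$, each of these points is an arc.

\smallskip\noindent\textbf{Step 2} (The shape of the arcs):
Assume from now on the hypothesis of Theorem \ref{thmB}(4), and apply Lemma \ref{lemarc} to one of these arcs. At every root of $h$, the value of $a$ is $s$ times a value of some $y_i$, so its valuation is greater than $(2c-2)\rho$. Hence $c+l>2c-2$, and $l=c-1$.

The leading vector therefore lies in $L\cap\{a_0=\dots=a_{c-2}=0\}$. Since $L$ meets $\Lambda_{c-1}$ and $\Lambda_c$ only at $0$, this is a line on which neither $h_c$ nor $a_{c-1}$ vanishes identically. Let $(Gu^0,u^0)$ be its point with $u^0_c=-1$. All of our arcs have the form
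\[
h_j=\xi^cu_j,\qquad a_l=\xi^c(Gu)_l,\qquad u_c=-1,
\]
where $\xi\ne0$, and $\xi$ and the $u_j-u_j^0$ have positive valuation.

Choose $m$ so that the roots of all the polynomials $f(\zeta x,y)$ lie in $k[[x^{1/m}]]$, and put $\xi=\omega^m$. The map $(\omega,u)\mapsto h$ is \'etale of degree $cm$ where $\omega\ne0$. So we may count the solutions $(\omega,u)$ and divide by $cm$.

\smallskip\noindent\textbf{Step 3} (The count):
Let $\mathcal P=k[[\omega,u-u^0]]$. We have $\xi^{-c}h(\xi z)\equiv z^c-1$ modulo $\xi$. The roots of $h$ are therefore $\xi z_\zeta$, where $\zeta^c=1$, $z_\zeta\in\mathcal P$ and $z_\zeta\equiv\zeta$ modulo $\xi$. They are distinct when $\omega\neq0$, so there the equations of $C$ are $f_s(\xi z_\zeta,a(\xi z_\zeta))=0$.

Each of these equations is a product of $n$ factors $a(\xi z_\zeta)-s\,\eta_\zeta(\xi z_\zeta/\zeta)$, one for each root $\eta_\zeta$ of $f(\zeta x,y)$. Intersection multiplicities are additive in each equation. So we may treat each choice $\eta=(\eta_\zeta)$ separately. The series $\eta_\zeta$ have order at least $2c-2$, and hence $\eta_\zeta(\xi z_\zeta/\zeta)\equiv\eta_\zeta(\xi)$ modulo $\xi^{2c-1}\mathcal P$. Inverting the Vandermonde matrix $(z_\zeta^l)$ puts the system for $\eta$ in the form
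\[
\xi^{c+l}(Gu)_l=\frac sc\sum_\zeta\zeta^{-l}\eta_\zeta(\xi)+s\,\xi^{2c-1}g_l,\qquad g_l\in\mathcal P,\quad 0\le l<c .
\]

For $l\le c-2$ the right side is divisible by $s\,\xi^{c+l}$. The functions $(Gu)_0,\dots,(Gu)_{c-2}$ are coordinates centered at $u^0$. After division by $\xi^{c+l}$, these $c-1$ equations therefore determine $u$ as a power series in $s$ and $\omega$. Since $(Gu^0)_{c-1}\ne0$, the last equation becomes
\[
(\text{unit})\cdot\xi^{2c-1}=s\sum_\zeta\zeta\,\eta_\zeta(\xi)\qquad\text{in }k[[s,\omega]].
\]
Let $\kappa=\ord_x\sum\zeta\,\eta_\zeta(x)$. If $\kappa\ge2c-1$, there is no solution with $\omega\ne0$. Otherwise the equation reduces to $(\text{unit})\cdot\omega^{m(2c-1-\kappa)}=s$, which has $m(2c-1-\kappa)$ solutions. Summing over $\eta$ and dividing by $cm$ gives the formula.
\end{proof}

\section{The proofs of Theorems \ref{thmA} and \ref{thmB}}

We first extract the lower bound from the local equations and decide when the factor is $2^{c(M)}$.

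\begin{proposition}\label{propbound}
We have $e(M)\ge\prod_{j\ge1}(1+1/j)^{\ell_j(M)}$. Moreover, $e(M)=2^{c(M)}$ if and only if $M$ is mild.
\end{proposition}

\begin{proof}
We have $\dim N_j=\ell_{j-1}-\ell_j$. So Proposition \ref{propeq} and (M1) give
\[
e(M)\ge\prod_{j\ge2}j^{\ell_{j-1}-\ell_j}=\prod_{j\ge1}\Bigl(1+\frac1j\Bigr)^{\ell_j}.
\]
Put $c=c(M)$. If $\mu=1$, then $M$ is free and $e(M)=1$. If $\mu\ge3$, then $M$ is not mild and the bound exceeds $2^c$. Assume that $\mu=2$, and let $J=F_1$ be the ideal generated by the entries of $A$. By (M1), $e(M)=2^c$ if and only if the components of the quadratic map
\[
T\to R/J,\qquad t\mapsto\det t,
\]
form a regular sequence.

Suppose first that $J\subset\fm^2$, so that $M$ is not mild. The entries of any $t\in T$ give a relation among the four entries of $A$. Since $J$ needs at least two generators, the constant terms $t(0)$ lie in a space of dimension at most $2$. So $\det t\in\fm^2$ on a subspace of $T$ of codimension at most $2$. The three components of $\det t$ modulo $\fm^2$ cannot then be part of a regular sequence.

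Otherwise $J=(y,u)$ with $u=x^c$ in suitable coordinates, and we may take $A$ as in \eqref{eqnormal}. Then
\[
D_1(B)=y\,(\alpha B_{11}+B_{22})+u\,(\beta B_{11}+\gamma B_{12}-B_{21}).
\]
If $D_1(B)=0$, both expressions in parentheses lie in $J$, and therefore
\[
\det B\equiv-Q(B_{11},B_{12})\pmod J .
\]
The entries $B_{11},B_{12}$ of an element of $\ker D_1$ can be chosen freely, and the elements of $\Gamma$ have entries in $J$. So these two entries identify $T$ with $(k[x]/x^c)^2$. We must decide when
\[
Z=\{(\phi,\psi)\in(k[x]/x^c)^2: Q(\phi,\psi)=0\}
\]
has codimension $c$.

If $Q_0=0$, one of the $c$ equations is trivial, and the codimension is smaller than $c$. If $Q_0\ne0$ and $c=1$, the codimension is $1$. If $Q_0$ has distinct roots, Hensel's lemma lets us assume that $Q=\phi\psi$. Then $Z$ is the union of the subspaces $\{\ord\phi\ge i,\ \ord\psi\ge c-i\}$, which have codimension $c$.

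In the remaining case $c\ge2$, and we may assume that $Q_0=\phi^2$. If $Q_1(0,1)=0$, the first two equations vanish on the hyperplane $\phi(0)=0$, so the codimension is smaller than $c$. If $Q_1(0,1)\ne0$, then $\ord Q(\phi,\psi)=\min(2\ord\phi,\,2\ord\psi+1)$. In that case
\[
Z=\{\ord\phi\ge\lceil c/2\rceil,\ \ord\psi\ge\lfloor c/2\rfloor\},
\]
which has codimension $c$. So the codimension is $c$ exactly when $M$ is mild.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By \eqref{eqlocal} and Lemma \ref{lemhilb}, $\Def(I)$ is a complete intersection of multiplicity $\prod_pe(I_p)$. The equation $\theta$ has order at least $r=h^0(I)$, so (M2) gives the first inequality. If \eqref{star} fails, then (M2) and Proposition \ref{propbad} show that this inequality is strict.

If \eqref{star} holds, then $\theta_r$ is a non-zero divisor by Proposition \ref{propgood}. Hence $\theta$ is a non-zero divisor of order $r$, and the tangent cone of $\Theta$ is cut out by $\theta_r$ in the tangent cone of $\Def(I)$. Its degree is $r\prod_pe(I_p)$. On an integral curve the only subcurves are $\emptyset$ and $X$, and both satisfy \eqref{star}. This proves (1). The second inequality and (2) now follow from Proposition \ref{propbound}, and the third inequality is clear.
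\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Part (1) follows from Lemma \ref{lemhilb} and Proposition \ref{proppower}. In the other parts $e(M)=e_c(f)$, by Lemma \ref{lemhilb} or Lemma \ref{lemnormal}. Now apply Propositions \ref{proplow} and \ref{prophigh}.
\end{proof}

\section{Further Consequences}

\begin{proof}[Proof of Corollary \ref{corC}]
The product formula is Theorem \ref{thmA}(1). Part (3) is Theorem \ref{thmB}(3) applied to the roots $\pm b_iy^{1/2}$. A subset contributes $1$ if its sum vanishes, and $1/2$ otherwise.

For (2), the module $M$ is free of rank $2$ over $k[[x]]$, and $y$ acts by a matrix of trace $0$. Write this matrix as $x^c$ times a matrix that is non-zero modulo $x$. The latter is not scalar modulo $x$, so it has a cyclic vector. Hence $M\cong k[[x]][y/x^c]\cong(y,x^c)\OO$, with $2c\le N$. Here $F_1(M)=(y,x^c)$ and $Q=\phi^2-x^{N-2c}\psi^2$. The statements about the lower bound follow from Proposition \ref{propbound}, and those about the upper bound follow from Theorem \ref{thmB}. If $N=4c-4$, then $\eta_\zeta=\pm\zeta^{-2}x^{2c-2}$. A choice of signs contributes $0$ to the sum in Theorem \ref{thmB}(4) if $\sum\pm\zeta^{-1}=0$, and $1$ otherwise. The sum of all the roots of unity is $0$, so exactly $z_c$ choices contribute $0$.

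For (1), the singularities in the table are all those with $\delta\le3$. The columns of type $A$ follow from (2). Now let $n=3$. If $c(M)=1$, then $e(M)=e_1(f)=3$. If $c(M)=3$, then $M\cong\widetilde\OO$ by Lemma \ref{lemend}. One blow-up resolves these singularities, so $e(M)=12$ by Example \ref{exblow} below.

Finally, let $c(M)=2$. Then $F_1=(y,x^2)$ in suitable coordinates, and $f=\alpha y^2+\beta x^2y+\gamma x^4$ with $\alpha\in\fm$. If $\beta$ and $\gamma$ were both in $\fm$, the blow-up would be singular and we would have $\delta\ge4$. So $Q_0\ne0$. By Definition \ref{defmild}, $M$ is mild unless both $\beta(0)$ and the coefficient of $x$ in $\alpha$ vanish. This happens exactly when the cubic part of $f$ is a cube. Thus $e(M)=4$ for $D_4$ and $D_5$.

For $E_6$, give $x$ and $y$ weights $3$ and $4$. Then $f$ is a combination of $y^3$ and $x^4$ with non-zero coefficients, plus terms of higher weight. Its roots are $x=\zeta b\,y^{3/4}+O(y)$, where $\zeta^4=1$ and $b\ne0$. Theorem \ref{thmB}(3) gives $e(M)=4\cdot\frac34+2=5$.
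\end{proof}

\begin{example}\label{exblow}
Let $f$ be a Weierstrass polynomial in $y$ whose degree $n$ equals its order. The blow-up of the singular point has the ring $\OO'=\OO[y/x]$, and $x^{n-1}\OO'=\fm^{n-1}\OO$. By Theorem \ref{thmB}(1),
\[
e(\OO')=1!\,2!\cdots n! .
\]
A presentation matrix of $\OO'$ is obtained by adding a column with entries in $\fm$ to the Hilbert--Burch matrix of $\fm^{n-1}$. Hence $F_j(\OO')=\fm^{n-j}$ for $1\le j\le n$. The bound of Proposition \ref{propbound} is $\prod_{j=2}^nj^{n-j+1}$, so it is attained.
\end{example}

\begin{example}\label{exjump}
Take $n=c=3$ in Corollary \ref{corC}(3). As $b=(b_1,b_2,b_3)$ varies, the curves form an equisingular family of three smooth branches with pairwise simple tangency. Their equations lie in $(y,x^3)^2$, so the modules $M=(y,x^3)$ all have $F_1=(y,x^3)$ and $F_2=R$. However, $e(M)=10$ for $b=(1,2,4)$ and $e(M)=11$ for $b=(1,2,3)$. So the ratio $\mult_I\Theta/h^0(X,I)$ is not determined by the equisingularity type of $X$ and the Fitting ideals of $I$.
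\end{example}

\begin{remark}\label{remtwo}
Let $\operatorname{char}k=0$, and suppose that $c=c(M)$ is $1$ or $2$. Then $F_1(M)=(y,x^c)$ in suitable coordinates. Replace $y$ by $y+\tau x^c$ for a general $\tau\in k$. The ideal is unchanged, and the order of $y$ on each branch is now at most $c$ times the order of $x$. So Theorem \ref{thmB}(3) applies, whatever the singularity is.
\end{remark}

We end with an upper bound that applies to all sheaves. It is explicit, for instance, when the singularities are ordinary multiple points.

\begin{proposition}\label{propupper}
If $X$ is integral, then $\mult_I\Theta\le h^0(X,I)\prod_pe(\widetilde\OO_p)$ at every point of $\Theta$. In particular, if each singularity $p$ is resolved by one blow-up and has multiplicity $n_p$, then
\[
\mult_I\Theta\le h^0(X,I)\prod_p1!\,2!\cdots n_p! .
\]
Equality holds when $I$ is the direct image of a line bundle on the normalization $\widetilde X$.
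\end{proposition}

\begin{proof}
The kernel of $\Pic X\to\Pic\widetilde X$ is a connected, commutative affine group, and it acts on the projective variety $\bar J$. By Borel's fixed point theorem, the closure of the orbit of $I$ contains a fixed point $I'$. Multiplicity is upper semicontinuous, so $\mult_I\bar J\le\mult_{I'}\bar J$.

Let $X'$ be the partial normalization defined by the sheaf of endomorphisms of $I'$. A line bundle fixes $I'$ exactly when its pull-back to $X'$ is trivial. Since $\Pic X\to\Pic X'$ is surjective, it follows that $\Pic X'\to\Pic\widetilde X$ is injective. Comparing dimensions gives $X'=\widetilde X$, so $I'_p\cong\widetilde\OO_p$ for all $p$. Now apply Theorem \ref{thmA}(1) and Example \ref{exblow}.
\end{proof}

\end{document}
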